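\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\PGL}{\mathbf{PGL}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\Symp}{\mathbf{Sp}}
\newcommand{\Spin}{\mathbf{Spin}}
\newcommand{\GSpin}{\mathbf{GSpin}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\Ut}{\widetilde{\mathbf{U}}}
\newcommand{\SU}{\mathbf{SU}}
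\newcommand{\PGU}{\mathbf{PGU}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\Sym}{\mathrm{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ch}{char}

\begin{document}

\title[Stably Cayley reductive groups]{Stably Cayley reductive groups over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A connected linear algebraic group $G$ is stably Cayley if, for some $r$, the group $G\times\Gm^r$ is equivariantly birational to its Lie algebra. In characteristic zero, Borovoi, Kunyavski\u\i, Lemire and Reichstein translated this property of a reductive group into a property of its character lattice, and Borovoi and Kunyavski\u\i\ found all semisimple groups that have it.

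We classify the stably Cayley reductive groups over an arbitrary field. They are the quotients, by quasi-trivial central tori, of products of Weil restrictions of groups from an explicit list, with one additional condition in characteristic $2$. In characteristic zero we obtain a classification of all stably Cayley connected linear algebraic groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be any field, with separable closure $k_s$. A smooth connected linear algebraic $k$-group $G$ is \emph{Cayley} if there is a birational isomorphism $G\dashrightarrow\Lie(G)$ over $k$ that carries conjugation to the adjoint action. It is \emph{stably Cayley} if $G\times\Gm^r$ is Cayley for some $r\ge0$. Both notions are due to Lemire, Popov and Reichstein \cite{LPR}, who classified the simple groups with these properties over an algebraically closed field of characteristic $0$. Borovoi, Kunyavski\u\i, Lemire and Reichstein \cite[Theorem~1.3]{BKLR} proved that a reductive group over a field of characteristic $0$ is stably Cayley if and only if its character lattice, with the action of the extended Weyl group, is quasi-permutation. Our aim is to determine which reductive groups these are, in every characteristic. Reductive groups are understood to be connected.

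The answer is known for tori and for semisimple groups.

\begin{example}\label{ex.tori}
A torus is \emph{quasi-trivial} if it is a product of Weil restrictions $R_{l/k}\Gm$ along finite separable extensions. By Voskresenski\u\i's criterion \cite[\S4.7]{Vos}, a torus is stably Cayley, that is, stably rational, if and only if it is the quotient of a quasi-trivial torus by a quasi-trivial subtorus.
\end{example}

\begin{example}\label{ex.ss}
Borovoi and Kunyavski\u\i\ \cite[Theorem 0.2]{BK}, building on \cite{CK,LPR,BKLR}, proved that a semisimple group over an algebraically closed field of characteristic $0$ is stably Cayley if and only if it is a direct product of groups from the list
\begin{equation}\label{e.list}
\PGL_n\ (n\ge2),\quad \SO_n\ (n\ge4),\quad \Symp_{2n}\ (n\ge1),\quad \SL_3,\quad \GG_2 .
\end{equation}
They deduced the classification of stably Cayley semisimple groups over any field of characteristic $0$ \cite[Theorem 0.3]{BK}. It extends the classification of simple groups in \cite[Theorems 1.4 and 1.5]{BKLR}.
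\end{example}

The general case does not reduce to these two. In characteristic $0$ the unitary group $\UU_4$ is Cayley, while neither $\SU_4$ nor $\PGU_4$ is stably Cayley. On the other hand, for a cubic extension $l/k$ the group $(\SL_3\times R^1_{l/k}\Gm)/\mu_3$ is not stably Cayley (Example~\ref{ex.aniso}). Yet its radical, its derived group and the quotients by them all have rank $2$, and so are stably Cayley. What matters is how the radical is attached to the derived group.

For a separable quadratic field extension $l'/l$, with quasi-split unitary group $\UU_n$, set
\[
\Ut_n=\{(g,z)\in\UU_n\times R_{l'/l}\Gm\mid \det g=z/\bar z\}.
\]
We write $\GSpin_n$ for the even Clifford group of a quasi-split (possibly split) nondegenerate quadratic form of dimension $n$. These groups are central extensions by $\Gm$ of $\UU_n$ and of a quasi-split form of $\SO_n$, respectively.

\begin{definition}\label{def.standard}
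A group over a field $l$ is \emph{basic} if it is an inner form of one of
\begin{gather*}
\GL_n\ (n\ge1),\qquad \Ut_n\ (n\ge2),\qquad \GSpin_n\ (n\ge4),\\
\Symp_{2n}\ (n\ge1),\qquad \SL_3,\qquad \SU_3,\qquad \GG_2 .
\end{gather*}
A $k$-group is \emph{standard} if it is a product $R_{l_1/k}G_1\times\dots\times R_{l_s/k}G_s$, where each $l_j/k$ is a finite separable extension and $G_j$ is a basic $l_j$-group.
\end{definition}

The following is our main result.

\begin{theorem}\label{thm.main1}
Let $G$ be a reductive group over a field $k$. The following are equivalent:
\begin{enumerate}[\upshape(a)]
\item $G$ is stably Cayley;
\item $G\simeq G'/S$, where $G'$ is a standard $k$-group and $S$ is a quasi-trivial central subtorus of $G'$; moreover, if $\ch k=2$, then $G_{k_s}$ has no direct factor isomorphic to $\SO_n$ $(n\ge3)$, $\Symp_{2n}$ $(n\ge1)$ or $\GG_2$.
\end{enumerate}
If $\ch k=0$, a connected linear algebraic $k$-group is stably Cayley if and only if its quotient by the unipotent radical satisfies \textup{(b)}.
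\end{theorem}

The standard tori are the quasi-trivial ones, so for tori we recover Example~\ref{ex.tori}. The centre of $\Ut_n$ is quasi-trivial exactly when $n$ is odd. This accounts for the parity condition on outer forms of $\PGL_n$ in \cite[Theorem 1.4]{BKLR}.

Our second theorem tells how to recognize the groups $G'/S$ from their root data. Let $Z$ be the radical of $G$ and $H=G/Z$. Fix a finite quotient $A$ of $\Gal(k_s/k)$ through which the $*$-action on the based root datum of $G$ factors. Let $\pi_1(G)$ be the algebraic fundamental group \cite{Bor}, that is, the $A$-module of cocharacters of a maximal torus modulo coroots. Put $\pi=\pi_1(H)$, and for a subgroup $B\subset A$ put
\[
\pi(B)=\operatorname{im}\bigl[\pi_1(G)^B\to\pi\bigr].
\]
If $H_{k_s}=\prod_{i\in I}H_i$ with all $H_i$ in the list \eqref{e.list}, then $A$ permutes $I$ and $\pi=\bigoplus_i\pi_1(H_i)$. We write $A_i$ for the stabilizer of $i$, and $x_i$ for the components of $x\in\pi$.

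\begin{theorem}\label{thm.main2}
Let $G$ be a reductive group over a field $k$. The following are equivalent:
\begin{enumerate}[\upshape(a)]
\item the character lattice of $G$ is quasi-permutation;
\item $G$ is the quotient of a standard group by a quasi-trivial central torus;
\item the following three conditions hold.
\begin{enumerate}[\upshape(i)]
\item $H_{k_s}=\prod_{i\in I}H_i$, with all $H_i$ in the list \eqref{e.list}.
\item There are characters $\chi_i\colon A_i\to\{\pm1\}$ such that, for every subgroup $B\subset A$,
\begin{equation}\label{e.lift}
\pi(B)=\{x\in\pi^B\mid x_i=0\text{ whenever }\chi_i(B\cap A_i)\ne1\}.
\end{equation}
Here $\chi_i$ is the action of $A_i$ on the Dynkin diagram of $H_i$ if $H_i\simeq\PGL_n$ with $n\ge3$, is unrestricted if $H_i\simeq\PGL_2$, and is trivial in all other cases.
\item $\pi_1(G)$ is the quotient of a permutation $A$-lattice by a permutation $A$-sublattice.
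\end{enumerate}
\end{enumerate}
\end{theorem}

Following \cite[Remark 1.11]{BKLR}, call $G$ \emph{Cayley invertible} if $G\times G_1$ is Cayley for some reductive $k$-group $G_1$. These groups can be classified as well.

\begin{corollary}\label{cor.inv}
Let $\ch k\ne2$. A reductive $k$-group is Cayley invertible if and only if it is the quotient of a standard group by a central torus that is a direct factor of a quasi-trivial torus.
\end{corollary}

Sections \ref{s.lattices} and \ref{s.cochar} collect what we need about lattices and root data. Section~\ref{s.criterion} carries the criterion of \cite{BKLR} over to positive characteristic and to non-reductive groups. The main difficulty is the necessity of condition (ii), since the Galois lattice of the radical is arbitrary. We deal with it by means of an obstruction, proved in Section~\ref{s.obstruction}, that requires no knowledge of this lattice. It is applied in Section~\ref{s.lifting}. The results stated above are then proved in Sections~\ref{s.proof2} and~\ref{s.proof1}.

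\begin{remark}
Conditions (i) and (ii) can be checked by a finite computation with the root datum. Condition (iii) says that one particular $k$-torus is stably rational, namely a maximal torus of a Borel subgroup of the quasi-split inner form of $G$; see Lemma~\ref{lem.easy}(b). Such a condition is unavoidable, because $G$ may be a torus. By \cite[Theorem 1.3]{BKLR}, in characteristic $0$ our theorems also classify the reductive groups whose generic torus is stably rational.
\end{remark}

\begin{remark}
It was suggested in \cite[Remark 1.6]{BKLR} that the results of that paper may hold in all characteristics. Proposition~\ref{prop.criterion} confirms this for the lattice criterion when $\ch k\ne2$, and gives the correction needed when $\ch k=2$. That $\PGL_2$ is not Cayley in characteristic $2$ was observed in \cite[Appendix~B]{BD}. We do not treat non-reductive groups in positive characteristic, nor the question of which stably Cayley groups are Cayley.
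\end{remark}

\begin{remark}
The theorem quoted in Example~\ref{ex.ss} is used to obtain condition (i), and nowhere else. The presentation $G=G'/S$ is a flasque resolution in the sense of Colliot-Th\'el\`ene \cite{CT}, and we follow his point of view in relating it to a resolution of $\pi_1(G)$.
\end{remark}

\section{Preliminaries on lattices}\label{s.lattices}

Let $\Gamma$ be a finite group. A $\Gamma$-lattice $P$ is \emph{permutation} if $\Gamma$ permutes some basis of $P$. In that case $H^1(\Delta,P)=0$ for every subgroup $\Delta\subset\Gamma$. Consequently every extension of one permutation lattice by another splits.

\begin{definition}
A finitely generated $\Gamma$-module $M$ is \emph{resolvable} if there is an exact sequence
\begin{equation}\label{e.res}
0\to P_1\to P_0\to M\to0
\end{equation}
with $P_0$ and $P_1$ permutation $\Gamma$-lattices.
\end{definition}

Thus a lattice is resolvable if and only if its dual is quasi-permutation in the sense of \cite[Definition 2.1]{BKLR}.

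\begin{lemma}\label{lem.res}
\begin{enumerate}[\upshape(a)]
\item Resolvability is preserved by restriction, inflation, induction and finite direct sums.
\item The sequence \eqref{e.res} remains exact on invariants under any subgroup $\Delta\subset\Gamma$, and $M^\Delta$ is a resolvable $N_\Gamma(\Delta)/\Delta$-module. In particular, resolvability depends only on the image of $\Gamma$ in $\Aut M$.
\item If $0\to P\to M\to M'\to0$ is exact and $P$ is permutation, then $M$ is resolvable if and only if $M'$ is.
\item Lattices of rank at most $2$ are resolvable, and so are lattices with a basis permuted up to sign.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is clear. Part (b) holds because $H^1(\Delta,P_1)=0$ and the sums over $\Delta$-orbits form a basis of $P_j^\Delta$.

(c) If $M=P_0/P_1$, then the kernel of $P_0\to M'$ is an extension of $P$ by $P_1$, hence permutation. If $M'=P_0/P_1$, then $M\times_{M'}P_0$ is an extension of $P_0$ by $P$, hence permutation, and it maps onto $M$ with kernel $P_1$.

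(d) The first assertion is \cite[Lemma 2.10]{BKLR}. A lattice of the second kind is a direct sum of lattices induced from lattices of rank $1$.
\end{proof}

The next lemma is a form of Schanuel's lemma.

\begin{lemma}\label{lem.schanuel}
Let $f\colon P\to M$ and $g\colon P'\to M$ be morphisms of $\Gamma$-modules, with $P$ and $P'$ permutation. Assume that $f(P^\Delta)=g(P'^\Delta)$ for all subgroups $\Delta\subset\Gamma$. Then there is an automorphism $\theta$ of $P\oplus P'$ with $(0,g)\circ\theta=(f,0)$. In particular, $\ker f\oplus P'\simeq P\oplus\ker g$.
\end{lemma}

\begin{proof}
A morphism from $\Z[\Gamma/\Delta]$ to a module is the same as a $\Delta$-invariant element. Hence there are $u\colon P'\to P$ and $v\colon P\to P'$ with $fu=g$ and $gv=f$. The automorphisms $\sigma(p,p')=(p+up',p')$ and $\tau(p,p')=(p,p'+vp)$ satisfy $(f,0)\sigma=(f,g)=(0,g)\tau$. Take $\theta=\tau\sigma^{-1}$.
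\end{proof}

Recall that a $1$-cycle of $\Gamma$ with coefficients in $M$ is a sum $\sum[\gamma_j]\otimes v_j$ with $\sum(\gamma_j^{-1}v_j-v_j)=0$. The following statement is dual to the familiar vanishing of the Tate--Shafarevich group of a quasi-permutation lattice; cf.\ \cite[\S10]{BKLR}.

\begin{lemma}\label{lem.H1}
If $M$ is resolvable, then $H_1(\Gamma,M)$ is generated by the classes of the cycles $[\gamma]\otimes v$ with $\gamma v=v$.
\end{lemma}

\begin{proof}
The group $H_1(\Gamma,M)$ is finite and $H_0(\Gamma,P_1)$ is torsion-free, so $H_1(\Gamma,P_0)\to H_1(\Gamma,M)$ is onto. By Shapiro's lemma, $H_1(\Gamma,\Z[\Gamma/\Delta])$ is generated by the cycles $[\gamma]\otimes s$, where $s$ is the trivial coset and $\gamma\in\Delta$.
\end{proof}

\section{The cocharacter lattice and the fundamental group}\label{s.cochar}

We keep the notation $G$, $Z$, $H$, $A$, $\pi$ and $\pi(B)$ of the introduction. For root data, the $*$-action and the classification of forms, see \cite{Springer}.

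Let $L$ be the cocharacter lattice of a maximal torus of $G_{k_s}$, let $Q\subset L$ be the coroot lattice, and let $W$ be the Weyl group. The group
\[
\Gamma=W\rtimes A
\]
acts on $L$, with $A$ preserving a basis of the root system. The dual of $L$ is the character lattice of $G$ in the sense of \cite{BKLR}. So the character lattice is quasi-permutation if and only if $L$ is a resolvable $\Gamma$-lattice. By Lemma~\ref{lem.res}(b), the choice of $A$ plays no role here.

The cocharacter lattices of $Z$ and $H$ are $Y=L^W$ and $L_0=L/Y$. We have $\pi_1(G)=L/Q$ and $\pi=L/(Y+Q)$, and $W$ acts trivially on both. Write $[x]\in\pi$ for the class of $x\in L_0$. Since $Y\cap Q=0$,
\begin{equation}\label{e.fibre}
L=L_0\times_\pi\pi_1(G).
\end{equation}

\begin{lemma}\label{lem.lift}
\begin{enumerate}[\upshape(a)]
\item Let $\Delta\subset\Gamma$ be a subgroup with image $B$ in $A$. An element $x\in L_0^\Delta$ lifts to $L^\Delta$ if and only if $[x]\in\pi(B)$.
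\item For a subgroup $W'\subset W$, the lattice $L^{W'}$ is the preimage of $L_0^{W'}$.
\item We have $\pi(1)=\pi$. If $B'\subset B$, then $\pi(B)\subset\pi(B')$, and the trace $\sum_{b\in B/B'}b$ maps $\pi(B')$ into $\pi(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow by taking invariants in \eqref{e.fibre}. Part (c) is immediate from the definition of $\pi(B)$.
\end{proof}

\begin{lemma}\label{lem.easy}
\begin{enumerate}[\upshape(a)]
\item If $L$ is a resolvable $W$-lattice, then condition \textup{(i)} of Theorem~\ref{thm.main2} holds.
\item $L$ is a resolvable $A$-lattice if and only if condition \textup{(iii)} holds.
\item If $G$ is the quotient of a standard group by a quasi-trivial central torus, then $L$ is a resolvable $\Gamma$-lattice.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $W$ acts trivially on $Y$, the $W$-lattice $L_0$ is resolvable by Lemma~\ref{lem.res}(c). By \cite[Theorem 1.27]{LPR}, the complex semisimple group with the root datum of $H$ is stably Cayley. Now apply Example~\ref{ex.ss}.

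(b) The group $A$ permutes the simple coroots, so Lemma~\ref{lem.res}(c) applies to $Q\subset L$.

(c) Inner twisting does not change $L$, and Weil restriction corresponds to inflation followed by induction. By Lemma~\ref{lem.res}(a),(c), it therefore suffices to treat the groups listed in Definition~\ref{def.standard}. For the same reason we may replace $\Ut_n$ and $\GSpin_n$ by $\UU_n$ and the quasi-split $\SO_n$. All the resulting lattices are covered by Lemma~\ref{lem.res}(d).
\end{proof}

Suppose that condition (i) holds. We then write
\[
L_0=\bigoplus_{i\in I}L_i,\qquad W=\prod_{i\in I}W_i,\qquad Q=\bigoplus_{i\in I}Q_i,\qquad \pi=\bigoplus_{i\in I}\Pi_i ,
\]
where $\Pi_i=\pi_1(H_i)$. Each set of connected components of the Dynkin diagram defines a projector of $L_0\otimes\Q$. The sets whose projector preserves $L_0$ form a Boolean algebra, and the $H_i$ correspond to its atoms. So the decomposition is unique, and $A$ does permute $I$. We use the following coordinates.
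\begin{itemize}
\item If $H_i\simeq\PGL_n$, then $L_i=\Z^n/\Z(1,\dots,1)$ and $W_i=\Sym_n$. The class of a vector in $\Pi_i=\Z/n\Z$ is the sum of its coordinates. For $n\ge3$ the diagram automorphism acts on $L_i$ as $-w_0$, where $w_0$ is the order-reversing permutation, and on $\Pi_i$ as $-1$.
\item If $H_i\simeq\SO_n$, then $L_i=\Z^m$ with $m=\lfloor n/2\rfloor$. The class in $\Pi_i=\Z/2\Z$ is again the sum of the coordinates. The group $W_i$ consists of all signed permutations if $n$ is odd, and of those with an even number of sign changes if $n$ is even. Each element of $A_i$ acts on $L_i$ either trivially or by changing the sign of the last coordinate.
\end{itemize}
In the remaining cases $\Pi_i=0$. Basis vectors are denoted by $e_1,e_2,\dots$. If $\Pi_i$ has even order, then $\ve_i$ denotes its element of order $2$.

\section{The lattice criterion over an arbitrary field}\label{s.criterion}

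For reductive groups in characteristic $0$, the next proposition is contained in \cite[Theorem 1.3]{BKLR}. The proof adapts the method of \cite[\S\S3--4]{LPR} and \cite{BKLR}.

\begin{proposition}\label{prop.criterion}
Let $G=U\rtimes G_0$ be a $k$-group, with $G_0$ reductive and $U$ unipotent, and assume that $U=1$ if $\ch k>0$. Let $T\subset G_0$ be a maximal $k$-torus, with Lie algebra $\ft$ and Weyl group $W$. Then $G$ is stably Cayley if and only if the character lattice of $G_0$ is quasi-permutation and $W$ acts faithfully on $\ft$.
\end{proposition}

\begin{proof}
In this proof $W$ is viewed as a finite \'etale $k$-group. Put $V=U^T$ and $\fv=\Lie(V)$. The centralizer of $T$ in $G$ is $C=T\times V$, and the normalizer is $N=V\rtimes N_{G_0}(T)$. The $T$-fixed subspace of $\fg=\Lie(G)$ is $\fc=\ft\oplus\fv$. The logarithm identifies $V$ with $\fv$, equivariantly for $N$.

\smallskip\noindent
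\textbf{Step 1.} \emph{The morphism $G\times^NC\to G$ is birational. If $W$ acts faithfully on $\ft$, then so is $G\times^N\fc\to\fg$.}

We may assume that $k$ is algebraically closed. In characteristic $0$, a general element of $G$ lies in exactly one Cartan subgroup, and a general element of $\fg$ in exactly one Cartan subalgebra. This gives the assertion; cf.\ \cite[\S3.1]{LPR}. Otherwise $C=T$, and we restrict to the open subsets of $T$ and $\ft$ on which $W$ acts freely. On these subsets $\alpha(t)\ne1$, respectively $d\alpha(x)\ne0$, for every root $\alpha$, since no point is fixed by a reflection. Hence the restricted morphisms are \'etale, and the reduced identity component of the stabilizer of each point is $T$. An element of $G$ that conjugates one such point to another therefore lies in $N$. So the restricted morphisms are injective on geometric points, and are open immersions.

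\smallskip\noindent
\textbf{Step 2.} \emph{If $G$ is Cayley, then $T\times\fv$ and $\ft\times\fv$ are $W$-equivariantly birational. If $T$ and $\ft$ are $W$-equivariantly birational, then $G$ is Cayley.}

Over an algebraic closure of $k$, a Cayley map restricts to an isomorphism between dense $G$-stable open subsets of $G$ and $\fg$. The first of these meets $C$, by Step 1. Taking $T$-fixed points, we see that the Cayley map restricts to an $N$-equivariant birational map $C\dashrightarrow\fc$, which is defined over $k$. Conversely, a $W$-equivariant birational map $T\dashrightarrow\ft$ forces $W$ to act faithfully on $\ft$, and gives an $N$-equivariant birational map $C\dashrightarrow\fc$. By Step 1 it induces a Cayley map.

\smallskip\noindent
\textbf{Step 3.} Let $l/k$ be a finite Galois extension splitting $T$, and let $X$ be the character lattice of $T_l$. The group $\Gamma'=W(l)\rtimes\Gal(l/k)$ acts on $X$ through the extended Weyl group, because the natural Galois action and the $*$-action differ by elements of $W$. It also acts on $F=l(\ft)$, and faithfully on $l(T)$.

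Call an extension of $\Gamma'$-fields \emph{pure} if it is generated by finitely many algebraically independent invariant elements. We use two standard facts about a field $E$ with a faithful action of $\Gamma'$. First, the function field of a finite-dimensional $E$-vector space with a semilinear action is pure over $E$ (Speiser's lemma). Second, $X$ is quasi-permutation if and only if some pure extension of the field of fractions $E(X)$ of $E[X]$ is pure over $E$; see \cite[Theorem 1.7]{Lenstra} or \cite[\S4.7]{Vos}.

Suppose that $G$ is stably Cayley. By Lemma~\ref{lem.res}(c) we may replace $G$ by $G\times\Gm^r$ and assume that $G$ is Cayley. Then $W$ acts faithfully on $\ft$. This is automatic in characteristic $0$, and follows from Step 2 otherwise. So $\Gamma'$ acts faithfully on $F$. By Step 2, $F(T\times\fv)\simeq F(\ft\times\fv)$ over $F$. The first field is pure over $F(X)$ and the second is pure over $F$. Hence $X$ is quasi-permutation.

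Conversely, suppose that $X$ is quasi-permutation and that $W$ acts faithfully on $\ft$. The field $F(X)=l(\ft\times T)$ is pure over $l(T)$, and some pure extension of it is pure over $F=l(\ft)$. By Galois descent, $T\times\Gm^r$ and $\ft\times\mathbb A^r$ are $W$-equivariantly birational over $k$ for some $r$. By Step 2, $G\times\Gm^r$ is Cayley.
\end{proof}

\section{An obstruction to resolvability}\label{s.obstruction}

In this section $\Gamma$ is an arbitrary finite group. For $p=2$, the hypothesis on $w$ below says that $w$ acts on $M$ as a reflection.

\begin{proposition}\label{prop.key}
Let $M$ be a resolvable $\Gamma$-lattice and $w\in\Gamma$ an element of prime order $p$. Put $\cO=\Z[w]/(1+w+\dots+w^{p-1})$. Assume that $M/M^w\simeq\cO$, and let
\[
\lambda\colon M\to\cO/(w-1)\cO=\F_p
\]
be the resulting surjection. Let $C\subset\Gamma$ be a subgroup that centralizes $w$ and acts trivially on $M/M^w$. Then there is a character $\psi\colon C\to\{\pm1\}$, trivial if $p$ is odd, such that for every subgroup $\Delta\subset C$
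\[
\lambda(M^\Delta)\ne0\iff\psi(\Delta)=1 .
\]
\end{proposition}

\begin{proof}
The map $\lambda$ is invariant under $w$ and $C$. If $\lambda(M^C)\ne0$, take $\psi=1$. Assume from now on that $\lambda(M^C)=0$. Taking traces, we see that $\lambda$ also vanishes on the invariants of a Sylow $p$-subgroup of $C$. For odd $p$ our goal is a contradiction, so in that case we may and do assume that $C$ is a $p$-group.

\smallskip\noindent
\textbf{Step 1. Reduction modulo $w-1$.}
For a $\Gamma$-lattice $N$, let $\Phi(N)$ be the $\F_p[C]$-module $(N/N^w)\otimes_\cO\F_p$. Choose a resolution \eqref{e.res}. It is exact on $w$-invariants, so
\[
0\to P_1/P_1^w\to P_0/P_0^w\to\cO\to0
\]
is exact. This sequence splits over $\cO$, and therefore
\begin{equation}\label{e.modp}
0\to\Phi(P_1)\to\Phi(P_0)\xrightarrow{\ \lambda\ }\F_p\to0
\end{equation}
is an exact sequence of $\F_p[C]$-modules. Each $\Phi(P_j)$ is a permutation module. A basis is given by the $\langle w\rangle$-orbits of length $p$ in the permuted basis of $P_j$.

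Write this basis of $\Phi(P_0)$ as $\Omega\sqcup\Omega'$, where $\lambda$ is nonzero on every element of $\Omega$ and zero on $\Omega'$. Both sets are $C$-stable, and $\Omega\neq\emptyset$. We claim that for $\Delta\subset C$
\begin{equation}\label{e.orbit}
\lambda(M^\Delta)\ne0\iff\text{$\Delta$ has an orbit on $\Omega$ of length prime to $p$.}
\end{equation}
Indeed, $M^\Delta$ is generated by the images of the sums over the orbits $\Delta s$, where $s$ runs over the basis of $P_0$. On such a sum $\lambda$ takes the value $|\Delta s|\,\lambda(s)$. Suppose that $\lambda(s)\ne0$, and that $cs=w^js$ for some $c\in C$. The image of $s$ in the domain $\cO$ is nonzero and fixed by $c$, so $w^j=1$. Thus $|\Delta s|$ is also the length of the $\Delta$-orbit of $\langle w\rangle s\in\Omega$. This proves \eqref{e.orbit}. In particular, every $C$-orbit on $\Omega$ has length divisible by $p$.

\smallskip\noindent
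\textbf{Step 2. A counting argument.}
For a finite $\F_p[C]$-module $N$, let $t(N)$ be the rank of the natural map $N^C\to N_C$ from invariants to coinvariants. It is additive in direct sums. For a permutation module, $t(N)$ is the number of orbits of length prime to $p$. Since $p=2$ or $C$ is a $p$-group, this number is congruent to $\dim N$ modulo $p$.

Let $K$ be the kernel of $\lambda$ on $\F_p[\Omega]$. By \eqref{e.modp}, $\Phi(P_1)\simeq K\oplus\F_p[\Omega']$. Hence
\[
t(K)\equiv\dim K=|\Omega|-1\equiv-1\pmod p .
\]
So some $C$-invariant linear form on $K$ is nonzero on $K^C$.

The function $\lambda$ is constant on each $C$-orbit in $\Omega$. After rescaling the basis, we may assume that $\lambda=1$ on $\Omega$. Extend our linear form to $\F_p[\Omega]$ and regard it as a function $f\colon\Omega\to\F_p$. Its invariance on $K$ means that
\[
f(cs)=f(s)+\eta(c)\qquad(c\in C,\ s\in\Omega)
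\]
for some homomorphism $\eta\colon C\to\F_p$. The space $K^C$ is spanned by the orbit sums, so $\sum_{s\in o}f(s)\ne0$ for some $C$-orbit $o\subset\Omega$. As $p$ divides $|o|$, the function $f$ is not constant on $o$. Thus $\eta\ne0$, and $f$ takes each value equally often on $o$. It follows that
\[
0\ne\sum_{s\in o}f(s)=\frac{|o|}{p}\cdot\frac{p(p-1)}2\quad\text{in }\F_p .
\]
For odd $p$ this is the desired contradiction. For $p=2$ it shows that $|o|/2$ is odd.

\smallskip\noindent
\textbf{Step 3. The character.}
Now $p=2$. Put $\psi=(-1)^\eta$. If $\psi(\Delta)=1$, then $\Delta$ preserves the set $o\cap f^{-1}(0)$, which has odd cardinality. So $\Delta$ has an orbit of odd length. If $\psi(\Delta)\ne1$, then $f$ takes both values equally often on every $\Delta$-orbit, so all $\Delta$-orbits have even length. The proposition follows from \eqref{e.orbit}.
\end{proof}

\section{Lifting invariant elements of the fundamental group}\label{s.lifting}

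We return to the notation of Section~\ref{s.cochar}. Throughout this section we assume that $L$ is a resolvable $\Gamma$-lattice. Condition (i) then holds by Lemma~\ref{lem.easy}(a), and our task is to prove condition (ii).

Let $M_i\subset L$ be the preimage of $L_i$. By Lemma~\ref{lem.lift}(b), it is the lattice of invariants of $\prod_{j\ne i}W_j$. By Lemma~\ref{lem.res}(b), it is a resolvable $(W_i\rtimes A_i)$-lattice. For $w\in W_i$ we have $M_i/M_i^w=L_i/L_i^w$. Since $W_i$ acts faithfully on $L_i$, an element of $W_i\rtimes A_i$ commutes with $w$ as soon as it does so on $L_i$.

For $H_i\not\simeq\PGL_2$, let $\chi_i$ be the character prescribed in Theorem~\ref{thm.main2}. For $H_i\simeq\PGL_2$ it will be defined in Lemma~\ref{lem.outer}.

\subsection{Factors isomorphic to $\PGL_n$}

\begin{lemma}\label{lem.inner}
Let $H_i\simeq\PGL_n$ with $n\ge3$, and let $B=\ker\chi_i$. Then $\Pi_i\subset\pi(B)$.
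\end{lemma}

\begin{proof}
Let $p$ be a prime dividing $n$, and let $w=(1\,2\cdots p)\in W_i$. Then $L_i/L_i^w=\Z^p/\Z(1,\dots,1)\simeq\cO$, and $\lambda(x)=x_1+\dots+x_p\bmod p$. Let $\Sym_{n-p}$ permute the last $n-p$ coordinates. Since $B$ acts trivially on $L_i$, Proposition~\ref{prop.key} applies to $M_i$, $w$ and $C=\Sym_{n-p}\times B$.

We claim that $\psi=1$. Only the case $p=2$, $n\ge4$ needs proof. The vector $e_1$ lifts to an $\Sym_{n-2}$-invariant element of $M_i$. The vector $e_1-e_3$ has class $0$, so it lifts to a $B$-invariant element. Since $\lambda=1$ on both, $\psi$ is trivial on $\Sym_{n-2}$ and on $B$, as claimed.

Thus there is an $\Sym_{n-p}$-invariant $x\in L_i$ with $[x]\in\pi(B)$ and $\lambda(x)\ne0$. Its last $n-p$ coordinates are equal, and $p$ divides $n-p$. Hence $[x]\equiv\lambda(x)\not\equiv0\pmod p$. So the subgroup $\pi(B)\cap\Pi_i$ of $\Z/n\Z$ is not contained in $p\Pi_i$ for any prime $p\mid n$, and it equals $\Pi_i$.
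\end{proof}

\begin{lemma}\label{lem.outer}
Let $H_i\simeq\PGL_n$ with $n$ even. If $n\ge4$, then for every subgroup $B\subset A_i$
\[
\ve_i\in\pi(B)\iff\chi_i(B)=1 .
\]
If $n=2$, there is a character $\chi_i\colon A_i\to\{\pm1\}$ with the same property.
\end{lemma}

\begin{proof}
Let $w=(1\,2)$, so that $\lambda(x)=x_1+x_2\bmod2$. If $n=2$, then $\lambda(x)=[x]$ and $A_i$ acts trivially on $L_i$. We apply Proposition~\ref{prop.key} with $C=A_i$ and take $\chi_i=\psi$.

Let $n\ge4$. In view of Lemma~\ref{lem.inner}, it suffices to show that $\ve_i\notin\pi(\langle a\rangle)$ whenever $\chi_i(a)=-1$. For $\sigma\in\Sym_n$, let $a_\sigma$ be the element of the coset $W_ia$ that acts on $L_i$ as $-\sigma$. The group $C=\langle a_w,\Sym_{n-2}\rangle$ centralizes $w$ and preserves the linear form $x_1-x_2$, so Proposition~\ref{prop.key} applies. As before, $\psi(\Sym_{n-2})=1$. If $x\in L_i$ is fixed by $a_w$, then $x_1+x_2=2x_3$, so $\lambda(x)=0$. Hence $\psi(a_w)=-1$.

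It follows that $\psi(a_\sigma)=-1$ for $\sigma=(1\,2)(3\,4)\cdots(n-1\ \,n)$. The vector $x=e_1+e_3+\dots+e_{n-1}\in L_i$ is fixed by $a_\sigma$, and $\lambda(x)=1$. So it has no $a_\sigma$-invariant lift to $M_i$. Since $[x]=\ve_i$, Lemma~\ref{lem.lift}(a) gives $\ve_i\notin\pi(\langle a\rangle)$.
\end{proof}

\subsection{Factors isomorphic to $\SO_n$}

\begin{lemma}\label{lem.SO}
Let $H_i\simeq\SO_n$ with $n\ge4$. Then $\Pi_i\subset\pi(A_i)$.
\end{lemma}

\begin{proof}
Suppose not, and let $B\subset A_i$ be a minimal subgroup with $\ve_i\notin\pi(B)$. By Lemma~\ref{lem.lift}(c), applied to a Sylow $2$-subgroup, $B$ is a nontrivial $2$-group. It acts on $L_i=\Z^m$ through a group of order at most $2$, so it has a subgroup $B_0$ of index $2$ that acts trivially on $L_i$. Let $a$ generate $B/B_0$, and put
\[
M=M_i^{B_0},\qquad\Gamma'=W_i\rtimes\langle a\rangle .
\]
By Lemma~\ref{lem.res}(b), $M$ is a resolvable $\Gamma'$-lattice. By minimality $\ve_i\in\pi(B_0)$, so $M\to L_i$ is onto. Since $\ve_i\notin\pi(B)$, Lemma~\ref{lem.lift}(a) shows that
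\begin{equation}\label{e.even}
v_1+\dots+v_m\text{ is even whenever }v\in M^\gamma\text{ and }\gamma\in W_ia .
\end{equation}
Here $v_1,\dots,v_m$ are the coordinates of the image of $v$ in $L_i$. The group $\Gamma'$ embeds in $\Aut(L_i)\times\langle a\rangle$, so the relations used below can be checked on matrices. Let $w=(1\,2)\in W_i$. By the description of $W_i$ in Section~\ref{s.cochar}, one of the following two cases occurs.

\smallskip\noindent
\textbf{Case 1:} some $b\in W_ia$ acts as $\diag(1,1,-1,\dots,-1)$.

Let $w'\in W_i$ be the reflection that exchanges $e_1$ and $-e_2$. Apply Proposition~\ref{prop.key} to $M$, $w$ and $C=\langle b,w'\rangle$. Here $\lambda(v)=v_1+v_2\bmod2$. A vector fixed by $w'$ or by $bw'$ has $v_1=-v_2$. A vector fixed by $b$ has $v_3=\dots=v_m=0$, so $v_1+v_2$ is even by \eqref{e.even}. Thus $\psi(w')=\psi(bw')=\psi(b)=-1$, which is impossible.

\smallskip\noindent
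\textbf{Case 2:} some $h\in W_ia$ acts as $\diag(1,-1,\dots,-1)$.

Put $h'=whw$. Then $V=\langle h,h'\rangle$ is a Klein four-group. Let $\eta\colon V\to\F_2$ be the homomorphism with $\eta(h)=\eta(h')=1$. The map $v\mapsto v_1\bmod2$ is $V$-invariant, so there is a homomorphism
\[
\phi\colon H_1(V,M)\to H_1(V,\F_2)\to\F_2,\qquad[\gamma]\otimes v\mapsto\eta(\gamma)v_1 .
\]
If $hv=v$, then $v_2=\dots=v_m=0$, and $v_1$ is even by \eqref{e.even}. If $h'v=v$, then $v_1=0$. So $\phi$ vanishes on all cycles $[\gamma]\otimes v$ with $\gamma v=v$. By Lemma~\ref{lem.H1}, $\phi=0$.

On the other hand, choose $x\in M$ over $e_1$ and put $x'=wx$. The element $y=hx-x$ maps to $0$ in $L_i$, so it is fixed by $w$. Hence $h'x'-x'=wy=y$, and $[h]\otimes x-[h']\otimes x'$ is a cycle. Since $x'$ lies over $e_2$, the value of $\phi$ on this cycle is $1$, a contradiction.
\end{proof}

\subsection{Several factors}

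It remains to show that elements of different factors which do not lift separately cannot lift together.

\begin{proposition}\label{prop.ii}
Equality \eqref{e.lift} holds for every subgroup $B\subset A$.
\end{proposition}

\begin{proof}
Denote the right-hand side of \eqref{e.lift} by $\pi'(B)$. An element $x\in\pi'(B)$ is the sum of the traces from $B\cap A_i$ to $B$ of its components $x_i$, where $i$ runs over representatives of the $B$-orbits in $I$. If $x_i\ne0$, then $\chi_i(B\cap A_i)=1$, and so $x_i\in\pi(B\cap A_i)$ by Lemmas \ref{lem.inner}--\ref{lem.SO}. Hence $\pi'(B)\subset\pi(B)$.

Suppose that the inclusion is strict for some $B$, and take a minimal such $B$. Choose $x\in\pi(B)\smallsetminus\pi'(B)$. The set
\[
J=\{i\in I\mid x_i\ne0,\ \chi_i(B\cap A_i)\ne1\}
\]
is nonempty. If $i\in J$ and $b\in B\cap A_i$ satisfies $\chi_i(b)=-1$, then $x$ lies in $\pi(\langle b\rangle)\smallsetminus\pi'(\langle b\rangle)$, so $B=\langle b\rangle$. Thus $B$ is cyclic, say $B=\langle a\rangle$, and for every $i\in J$ we have $a\in A_i$ and $\chi_i(a)=-1$.

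For $i\in J$ we have $H_i\simeq\PGL_{n_i}$, and $a$ acts on $\Pi_i$ as $-1$. As $x_i$ is nonzero and fixed by $a$, the number $n_i=2m_i$ is even and $x_i=\ve_i$. The element $x-\sum_{i\in J}\ve_i$ lies in $\pi'(B)\subset\pi(B)$. Therefore
\begin{equation}\label{e.sum}
\sum_{i\in J}\ve_i\in\pi(B).
\end{equation}

For $i\in J$, let $\omega_i=e_1+\dots+e_{m_i}\in L_i$, and let $w_i\in W_i$ be the order-reversing permutation. Then $[\omega_i]=\ve_i$, $a\omega_i=\omega_i$ and $w_i\omega_i=-\omega_i$. The elements $a$ and $w_i$ $(i\in J)$ commute with each other and normalize
\[
W'=\prod_{i\in J}(\Sym_{m_i}\times\Sym_{m_i})\times\prod_{i\notin J}W_i .
\]
So $M=L^{W'}$ is a resolvable lattice for the group they generate. It is the preimage of $L_0^{W'}=\bigoplus_{i\in J}\Z\omega_i$.

Fix $j\in J$. Apply Proposition~\ref{prop.key} to $M$, to $w=w_j$, and to the group $C$ generated by $a$ and the $w_i$ with $i\ne j$. Here $\lambda$ is the coefficient of $\omega_j$ modulo $2$. By \eqref{e.sum}, the vector $\sum_{i\in J}\omega_i$ has an $a$-invariant lift, so $\psi(a)=1$. For $i\ne j$, every lift of $\omega_j$ is fixed by $w_i$, so $\psi(w_i)=1$. Hence $\psi=1$, and there is $v\in M^C$ with $\lambda(v)\ne0$. The image of $v$ in $L_0$ is fixed by all $w_i$ with $i\neq j$, so it is an odd multiple of $\omega_j$. Thus $\ve_j\in\pi(B)$, contrary to Lemma~\ref{lem.outer}.
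\end{proof}

\section{Proof of Theorem \ref{thm.main2}}\label{s.proof2}

The remaining ingredient is the construction of the standard group.

\begin{proposition}\label{prop.cover}
Suppose that $G$ satisfies conditions \textup{(i)} and \textup{(ii)}. Let $g_0\colon P_0\to\pi_1(G)$ be a morphism from a permutation $A$-lattice that is surjective on $B$-invariants for all subgroups $B\subset A$. Then $G\simeq G'/S$, where $G'$ is standard and $S$ is a central torus whose cocharacter lattice is the direct sum of $\ker g_0$ and a permutation lattice.
\end{proposition}

\begin{proof}
We may assume that $G$ is quasi-split. Indeed, $G'$ and $G'/S$ have the same adjoint group. Twisting by a cocycle with values in this group does not change $S$, and by Shapiro's lemma it takes a standard group to a standard group.

If $H_i\simeq\PGL_2$ and $b\in A_i$, then \eqref{e.lift} shows that $\chi_i(b)=1$ if and only if $\ve_i\in\pi(\langle b\rangle)$. So in all cases the characters $\chi_i$ are determined by $G$, and $\chi_{ai}(aba^{-1})=\chi_i(b)$ for $a\in A$.

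Choose one index $i$ in each $A$-orbit in $I$, and let $l_i/k$ be the extension corresponding to $A_i$. The action of $A_i$ on $L_i$ defines a quasi-split $l_i$-form of $H_i$. It is the quotient by the radical of a quasi-split basic $l_i$-group $G_i$, chosen as follows.
\begin{itemize}
\item If $H_i\simeq\PGL_n$ and $\chi_i=1$, take $G_i=\GL_n$. If $H_i\simeq\SO_n$ with $n\ge4$, take the corresponding group $\GSpin_n$. In both cases $\pi_1(G_i)=\Z$, with trivial action.
\item If $H_i\simeq\PGL_n$ and $\chi_i\ne1$, take $G_i=\Ut_n$ for the quadratic extension defined by $\chi_i$. Then $\pi_1(G_i)=\Z[A_i/\ker\chi_i]$, and the two basis vectors map to $1$ and $-1$ in $\Pi_i$.
\item If $\Pi_i=0$, take the form of $H_i$ itself. Then $\pi_1(G_i)=0$.
\end{itemize}
Put $G''=\prod R_{l_i/k}G_i$. Its quotient by the radical is $H$, and $P=\pi_1(G'')$ is a permutation $A$-lattice. The natural map $f\colon P\to\pi$ is a direct sum of maps $f_i$, $i\in I$, which are permuted by $A$. For a subgroup $B\subset A$, the image under $f_i$ of the $(B\cap A_i)$-invariants is $\Pi_i$ if $\chi_i(B\cap A_i)=1$, and is $0$ otherwise. Hence $f(P^B)$ is the right-hand side of \eqref{e.lift}, that is, $f(P^B)=\pi(B)$.

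The composite $g\colon P_0\to\pi_1(G)\to\pi$ also satisfies $g(P_0^B)=\pi(B)$. By Lemma~\ref{lem.schanuel}, there is an automorphism $\theta$ of $P\oplus P_0$ with $(0,g)\theta=(f,0)$. Then
\[
q=(0,g_0)\theta\colon P\oplus P_0\to\pi_1(G)
\]
is a surjection that lifts $(f,0)$, and $\ker q\simeq P\oplus\ker g_0$.

Let $T_0$ be the quasi-trivial torus with cocharacter lattice $P_0$. The group $G'=G''\times T_0$ is standard. By \eqref{e.fibre}, its cocharacter lattice is $L'=L_0\times_\pi(P\oplus P_0)$, formed with respect to $(f,0)$. The map $q$ induces a $\Gamma$-equivariant surjection $L'\to L$ over $L_0$. It takes coroots to coroots and has kernel $\ker q$. This kernel is the cocharacter lattice of a central $k$-subtorus $S\subset G'$. The quasi-split groups $G'/S$ and $G$ have the same based root datum with the same Galois action, so they are isomorphic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main2}]
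(b) $\Longrightarrow$ (a) is Lemma~\ref{lem.easy}(c).

(a) $\Longrightarrow$ (c). Conditions (i) and (iii) follow from Lemma~\ref{lem.easy}(a),(b), and condition (ii) is Proposition~\ref{prop.ii}.

(c) $\Longrightarrow$ (b). Write $\pi_1(G)=P_0/P_1$ as in (iii). By Lemma~\ref{lem.res}(b), Proposition~\ref{prop.cover} applies to the projection $P_0\to\pi_1(G)$. Its kernel $P_1$ is permutation, so the resulting torus $S$ is quasi-trivial.
\end{proof}

\section{Proof of Theorem \ref{thm.main1} and Corollary \ref{cor.inv}}\label{s.proof1}

\begin{lemma}\label{lem.two}
Suppose that $G$ satisfies condition \textup{(i)}. Then $W$ acts faithfully on $L/2L$ if and only if $G_{k_s}$ has no direct factor isomorphic to $\SO_n$ $(n\ge3)$, $\Symp_{2n}$ $(n\ge1)$ or $\GG_2$.
\end{lemma}

\begin{proof}
The Weyl group of each of these groups contains a nontrivial element that acts on the cocharacter lattice by a diagonal matrix with entries $\pm1$. This proves the ``only if'' part.

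Conversely, let $w=(w_i)\in W$ act trivially on $L/2L$, with $w_i\ne1$ for some $i$. Then $w_i$ acts trivially on $L_i/2L_i$. This excludes $H_i\simeq\PGL_n$ for $n\ge3$, where $e_1,\dots,e_n$ remain distinct modulo $2$. It also excludes $H_i\simeq\SL_3$, where $W_i$ acts as $\GL_2(\F_2)$. So $H_i$ is one of the groups in the statement, with $\PGL_2=\SO_3$.

We claim that $Q_i'=L\cap(Q_i\otimes\Q)$ maps onto $L_i$. This is clear if $\Pi_i=0$. If $H_i\simeq\SO_n$ with $n\ge3$, then $w_i$ is a signed permutation of $L_i=\Z^m$ that is trivial modulo $2$, so $w_ie_j=-e_j$ for some $j$. Lift $e_j$ to $v\in L$. Then $v-wv\in Q_i\cap2L$, and $(v-wv)/2\in Q_i'$ maps to $e_j$. Since $[e_j]$ generates $\Pi_i$, the claim follows. Thus $L=Q_i'\oplus\ker[L\to L_i]$. This is a decomposition of root data, so $H_i$ is a direct factor of $G_{k_s}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main1}]
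By Proposition~\ref{prop.criterion} and Theorem~\ref{thm.main2}, a reductive group $G$ is stably Cayley if and only if it has the form $G'/S$ described in (b) and $W$ acts faithfully on $L\otimes k_s$. If $\ch k\ne2$, faithfulness is automatic. Indeed, by Minkowski's lemma, an automorphism of $L$ of finite order that is trivial modulo an odd prime is trivial. If $\ch k=2$, we apply Lemma~\ref{lem.two}, noting that $G'/S$ satisfies (i) by Theorem~\ref{thm.main2}.

In characteristic $0$, every connected linear algebraic group has a Levi decomposition $U\rtimes G_0$ over $k$. By Proposition~\ref{prop.criterion}, it is stably Cayley if and only if $G_0$ is.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.inv}]
Let $G=G'/S$ with $G'$ standard and $S\times S'$ quasi-trivial. Then $G\times S$ is the quotient of the standard group $G'\times S\times S'$ by the product of $S\subset G'$ and the last factor $S'$. So $G\times S$ is stably Cayley by Theorem~\ref{thm.main1}, and $G$ is Cayley invertible.

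Conversely, let $G\times G_1$ be Cayley, and choose $A$ for this product. The product satisfies (i), (ii) and (iii). Conditions (i) and (ii) pass to the direct factor $G$, because the decomposition in (i) is unique and the formation of $\pi(B)$ commutes with products. Choose morphisms $g_0\colon P_0\to\pi_1(G)$ and $g_0'\colon P_0'\to\pi_1(G_1)$ from permutation lattices that are surjective on $B$-invariants for all $B$. Compare $g_0\oplus g_0'$ with the presentation of $\pi_1(G\times G_1)$ given by (iii). By Lemma~\ref{lem.schanuel}, $\ker g_0$ is a direct summand of a permutation lattice. Now apply Proposition~\ref{prop.cover}.
\end{proof}

\begin{example}\label{ex.aniso}
Suppose that the derived group of $G$ is simply connected and that the radical is anisotropic. Then $\pi_1(G)$ is the cocharacter lattice of an anisotropic torus, so $\pi(A)=0$. If $G$ is stably Cayley, then \eqref{e.lift} forces $\chi_i\ne1$ whenever $\Pi_i\ne0$. For $G=(\SL_3\times R^1_{l/k}\Gm)/\mu_3$, with $l/k$ a separable cubic field extension, $H$ is the split group $\PGL_3$. So $G$ is not stably Cayley. For the same reason, the extension $(\Spin_n\times\UU_1)/\mu_2$ of $\SO_n$ by $\UU_1$ is not stably Cayley for any $n\ge4$. For $n=3$ this extension is $\UU_2$, which is stably Cayley.
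\end{example}

\begin{thebibliography}{99}

\bibitem{Bor}
M.~Borovoi, \emph{Abelian Galois cohomology of reductive groups}, Mem. Amer. Math. Soc. \textbf{132} (1998), no.~626.

\bibitem{BD}
M.~Borovoi, with an appendix by I.~Dolgachev, \emph{Real reductive Cayley groups of rank $1$ and $2$}, J. Algebra \textbf{436} (2015), 35--60.

\bibitem{BK}
M.~Borovoi, B.~Kunyavski\u\i, \emph{Stably Cayley semisimple groups}, Doc. Math., Extra vol.: Alexander S. Merkurjev's sixtieth birthday (2015), 85--112.

\bibitem{BKLR}
M.~Borovoi, B.~Kunyavski\u\i, N.~Lemire, Z.~Reichstein, \emph{Stably Cayley groups in characteristic zero}, Int. Math. Res. Not. IMRN (2014), 5340--5397; arXiv:1207.1329.

\bibitem{CT}
J.-L.~Colliot-Th\'el\`ene, \emph{R\'esolutions flasques des groupes lin\'eaires connexes}, J. reine angew. Math. \textbf{618} (2008), 77--133.

\bibitem{CK}
A.~Cortella, B.~Kunyavski\u\i, \emph{Rationality problem for generic tori in simple groups}, J. Algebra \textbf{225} (2000), 771--793.

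\bibitem{LPR}
N.~Lemire, V.L.~Popov, Z.~Reichstein, \emph{Cayley groups}, J. Amer. Math. Soc. \textbf{19} (2006), 921--967.

\bibitem{Lenstra}
H.W.~Lenstra, Jr., \emph{Rational functions invariant under a finite abelian group}, Invent. Math. \textbf{25} (1974), 299--325.

\bibitem{Springer}
T.A.~Springer, \emph{Linear Algebraic Groups}, 2nd ed., Progr. Math., vol.~9, Birkh\"auser, Boston, MA, 1998.

\bibitem{Vos}
V.E.~Voskresenski\u\i, \emph{Algebraic Groups and Their Birational Invariants}, Transl. Math. Monographs, vol.~179, Amer. Math. Soc., Providence, RI, 1998.

\end{thebibliography}
\end{document}
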